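# A short proof of the Helffer–Pankrashkin reduction for magnetic point interactions, valid for every field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Pankrashkin studied the Landau Hamiltonian with point interactions on $\mathbb Z^2$. For weak field and weak coupling, they reduced its low-lying spectrum to that of a Harper-like operator with a symbol of strong type I. We give a short proof based on elementary inequalities and Rouché's theorem. It uses no comparison with the zero-field operator, no asymptotics of Bessel functions and no fixed-point iteration. The proof also gives explicit constants, removes the weak-field assumption, and describes the whole spectrum below the first Landau level.

## 1. Setting and results

### 1.1. The model

For $h>0$, let $H_h=(-i\partial_1+hx_2)^2-\partial_2^2$ in $L^2(\mathbb R^2)$. Its spectrum consists of the Landau levels $\Lambda_j=(2j+1)h$, $j\ge0$. For real $\alpha\neq0$, let $H_{h,\alpha}$ be the self-adjoint point perturbation of $H_h$ defined by the conditions

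$$
u(x)=\frac{A_n}{2\pi}\log\frac1{|x-n|}+B_n+o(1)\quad(x\to n),\qquad A_n+\alpha B_n=0,\qquad n\in\mathbb Z^2 .
$$

We use three classical facts about this model. They are also the starting point of [HP]. Throughout, $\operatorname{Re}z<h$.

**Mehler's formula** (see [AHS]). The Green function of $H_h$ is the Laplace transform of its heat kernel. This gives

$$G(x,y;z)=e^{-ih(x_1-y_1)(x_2+y_2)/2}\,g_{|x-y|}(z),$$

where

$$
g_r(z)=\frac1{4\pi}\int_0^\infty e^{(z-h)t}\,\big(w(t)+h\big)\,e^{-r^2w(t)/4}\,dt,\qquad w(t)=h\coth ht. \tag{1}
$$

Here we have written the usual factor $h/\sinh ht$ as $e^{-ht}(w+h)$. Note that $g_r(z)>0$ for real $z$.

**The regularized diagonal** (see [G]). With $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$,

$$
q(z):=\lim_{r\to0}\Big(g_r(z)-\frac1{2\pi}\log\frac1r\Big)=-\frac1{4\pi}\Big(\psi\Big(\frac{h-z}{2h}\Big)+\log\frac h2+2\gamma\Big). \tag{2}
$$

To check this, substitute $w=h(1+2s)$ in (1). One gets $4\pi g_r=e^{-hr^2/4}\Gamma(\nu)U(\nu,1,hr^2/2)$ with $\nu=(h-z)/2h$, and (2) follows from [DLMF, 13.2.19]. The sign of $\log(h/2)$ is misprinted in [HP, (2.2)].

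**Krein's criterion** (see [G], [BGP]). Let $Q(z)$ be the operator on $\ell^2(\mathbb Z^2)$ with diagonal entries $q(z)$ and off-diagonal entries $G(n,n';z)$. For real $z<h$ it is bounded and self-adjoint, and

$$
z\in\operatorname{spec}H_{h,\alpha}\iff 0\in\operatorname{spec}\big(Q(z)+\alpha^{-1}\big). \tag{3}
$$

Moreover, $Q(z)$ is nondecreasing on $(-\infty,h)$. Indeed, by the resolvent identity, $Q'(z)$ is the Gram matrix of the functions $G(\cdot,n;z)\in L^2(\mathbb R^2)$.

### 1.2. The effective symbol

For $k\in\mathbb Z^2$, let $|k|$ be the Euclidean norm and put $e_k(x,p)=e^{i(k_1x+k_2p)}$. The Weyl quantization of an absolutely convergent Fourier series acts in $L^2(\mathbb R)$ by

$$
\operatorname{Op}_h\Big(\sum_k c_ke_k\Big)u(x)=\sum_k c_k\,e^{ik_1(x+hk_2/2)}\,u(x+hk_2). \tag{4}
$$

Its norm is at most $\sum|c_k|$.

Following [HS1] and [HP, Definition 3.1], a symbol $L(x,p;\mu)$ is of *strong type I* if the following conditions hold for some $\varepsilon>0$.

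- **(a)** $L$ is real for real $x,p$ and $\mu\in[-4,4]$.
- **(b)** On the complex domain $|\mu|\le4$, $|\operatorname{Im}x|+|\operatorname{Im}p|<1/\varepsilon$, the symbol $L$ is holomorphic and $|L-(\mu+\cos x+\cos p)|\le\varepsilon$.
- **(c)** $L$ is $2\pi$-periodic in $x$ and in $p$, and $L(x,p;\mu)=L(-p,x;\mu)=L(x,-p;\mu)$.

The infimum of such $\varepsilon$ is denoted by $\varepsilon(L)$. For a family of symbols depending on $h$, the conditions are required uniformly in $h$.

Put

$$
f=q+\alpha^{-1},\qquad a=2g_1,\qquad m=f/a,
$$

$$
M(x,p;z)=m(z)+\cos x+\cos p+\sum_{|k|>1}\frac{g_{|k|}(z)}{a(z)}\,e_k(x,p).
$$

Let $\zeta(\mu)$ be the solution of $m(z)=\mu$ in a suitable left half-plane. Its existence and uniqueness are part of what has to be proved. Define

$$
P(x,p;\mu)=M\big(x,p;\zeta(\mu)\big),\qquad \Sigma=\big\{\mu\in[-4,4]:\ 0\in\operatorname{spec}\operatorname{Op}_hP(\cdot\,;\mu)\big\}.
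$$

In the notation of [HP], these are $P_\alpha$ and its $\mu$-spectrum.

### 1.3. Previous results

**Theorem A** (Helffer and Pankrashkin [HP, Theorem 6.4]). *For every $E_0>0$ there are $\alpha_0,h_0>0$ such that, for $0<\alpha<\alpha_0$ and $0<h<h_0$, the symbol $P$ is of strong type I and*

$$
\operatorname{spec}H_{h,\alpha}\cap(-\infty,-E_0)=\{z<-E_0:\ m(z)\in\Sigma\}. \tag{5}
$$

*Moreover, $\varepsilon(P)\to0$ as $\alpha\to0$.*

To my knowledge, the proof in [HP] is the only one in the literature. It compares $G$, $q$ and their derivatives with their zero-field counterparts, and then uses the asymptotics of $K_0$ and $K_1$. Its main steps are:

- a lower bound for $|G|$ in a complex half-strip, proved for small $h$ (Lemma 5.7);
- a localization of the complex solutions of $m(z)=\mu$ (Lemma 6.2);
- a contraction argument constructing $\zeta$ (Lemma 6.3).

For regular potential wells in strong fields, related tight-binding results are due to Fefferman, Shapiro and Weinstein [FSW] and to Shapiro and Weinstein [SW]. Our inequality (7) is in the spirit of the bound on ratios of hopping coefficients in [FSW].

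### 1.4. What is new

Since $\psi$ maps $(0,\infty)$ increasingly onto $\mathbb R$, the function $f$ has exactly one zero $z_0$ in $(-\infty,h)$. It is the eigenvalue created by a single point interaction. Our only large parameter is the binding energy

$$d=h-z_0 .$$

**Theorem 1.** *Let $h>0$ and $\alpha\neq0$ be such that $d\ge1600$. Then:*

1. *For $|\mu|<5$, the equation $m(z)=\mu$ has exactly one solution $\zeta(\mu)$ in the half-plane $\Pi=\{\operatorname{Re}z\le h-135\}$. The function $\zeta$ is holomorphic, is real for real $\mu$, and satisfies $|\zeta-z_0|<d/2$.*
2. *The symbol $P$ is of strong type I, and $\varepsilon(P)\le10/\sqrt d$.*
3. *$\operatorname{spec}H_{h,\alpha}\cap(-\infty,h)=\zeta(\Sigma)$.*

**Corollary 2.** *Theorem A holds with*

$$
\alpha_0=\frac{E_0}{E_0+2},\qquad h_0=\infty,\qquad \varepsilon(P)\le10\,e^{-2\pi/\alpha}.
$$

The main simplification concerns the division by $a(z)$ at complex energies. We never estimate how small $a$ is. The equation $f(\zeta)=\mu a(\zeta)$ itself forces $\zeta$ so close to the real axis that $|a(\zeta)|\ge\frac12a(\operatorname{Re}\zeta)$. On the real axis, the ratio $g_r/g_1$ is bounded by rescaling the integration variable in (1).

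From [HP] we keep the use of the heat kernel and the change of variable $\mu=m(z)$. No result of [HP] is used to prove Theorem 1 or Corollary 2.

## 2. Three lemmas

**Lemma 3.** *Let $E=h-\operatorname{Re}z>0$ and $r\ge1$. Then*

$$
|a(z)|\le\frac1{2E},\qquad |a'(z)|\le\frac1{2E^2}, \tag{6}
$$

$$
|g_r(z)|\le r\,e^{-(r-1)\sqrt E}\,g_1(\operatorname{Re}z). \tag{7}
$$

*Proof.* Since $w\ge h$, we have $(w+h)e^{-w/4}\le2we^{-w/4}\le8/e<\pi$. Hence $|a(z)|\le\frac12\int_0^\infty e^{-Et}dt$ and $|a'(z)|\le\frac12\int_0^\infty te^{-Et}dt$. This is (6).

The function $w$ decreases, while $tw(t)$ increases and is at least $1$. Therefore

$$
w(rs)\le w(s),\qquad r^2w(rs)\ge r\,w(s),\qquad Es+\frac{w(s)}4\ge Es+\frac1{4s}\ge\sqrt E .
$$

Substituting $t=rs$ in (1) gives

$$
|g_r(z)|\le\frac r{4\pi}\int_0^\infty\big(w(s)+h\big)\,e^{-r(Es+w(s)/4)}\,ds\le r\,e^{-(r-1)\sqrt E}\,g_1(\operatorname{Re}z).\qquad\blacksquare
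$$

**Lemma 4.** *For $\operatorname{Re}z<h$,*

$$
|f(z)|\ge\frac1{18}\,\frac{|z-z_0|}{d+|z-z_0|}. \tag{8}
$$

*In particular, $z_0$ is the only zero of $f$ in this half-plane, and it is simple.*

*Proof.* By (2) and the partial fraction expansion of $\psi$ [DLMF, 5.7.6],

$$
f(z)=q(z)-q(z_0)=(z-z_0)\,\frac h{2\pi}\sum_{j\ge0}\frac1{(\Lambda_j-z)(\Lambda_j-z_0)} .
$$

All terms of the sum lie in one closed quadrant. Projecting onto its bisector shows that the modulus of the sum is at least $1/\sqrt2$ times the sum of the moduli.

Put $\rho=|z-z_0|$. Since $\Lambda_j-z_0=d+2hj$, we have $|\Lambda_j-z|\le(1+\rho/d)(d+2hj)$. Also,

$$
\frac h{2\pi}\sum_{j\ge0}\frac1{(d+2hj)^2}\ge\frac1{4\pi}\int_0^\infty\frac{ds}{(d+s)^2}=\frac1{4\pi d}.
$$

Thus $|f(z)|\ge\rho/\big(4\sqrt2\,\pi(d+\rho)\big)$, and $4\sqrt2\,\pi<18$. $\blacksquare$

The third lemma is the standard passage from the lattice to the line; see [HS2, §6] and [HP, Theorem 4.1]. We include the usual proof for completeness.

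**Lemma 5.** *Let $c_k=c_{-k}$ be real, with $\sum|c_k|<\infty$. Then $\operatorname{Op}_h(\sum c_ke_k)$ has the same spectrum as the operator $C$ on $\ell^2(\mathbb Z^2)$ given by*

$$
(Cv)(n)=\sum_k c_k\,e^{ihk_1(n_2+k_2/2)}\,v(n+k).
$$

*Proof.* Consider the norm-continuous family of self-adjoint operators on $\ell^2(\mathbb Z)$ defined by

$$
(C_\theta v)(j)=\sum_kc_k\,e^{ik_1(\theta+hj+hk_2/2)}\,v(j+k_2),\qquad\theta\in\mathbb R .
$$

The Fourier transform in $n_1$ turns $C$ into $\int^\oplus_{[0,2\pi]}C_\theta\,d\theta$. Writing $x=\theta+hj$ turns (4) into $\int^\oplus_{[0,h]}C_\theta\,d\theta$. Now $C_{\theta+2\pi}=C_\theta$, and $C_{\theta+h}$ is conjugate to $C_\theta$ by the shift. So both spectra equal $\bigcup_{\theta\in\mathbb R}\operatorname{spec}C_\theta$. $\blacksquare$

For real $z<h$, take $c_0=f(z)$ and $c_k=g_{|k|}(z)$ for $k\ne0$. Then $C=Q(z)+\alpha^{-1}$, so

$$
\operatorname{spec}\big(Q(z)+\alpha^{-1}\big)=a(z)\cdot\operatorname{spec}\operatorname{Op}_hM(\cdot\,;z),\qquad\text{with } a(z)>0. \tag{9}
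$$

## 3. Proof of Theorem 1

Let $D=\{|z-z_0|<d/2\}$. On $\overline D$ we have $h-\operatorname{Re}z\ge d/2$, so $\overline D\subset\Pi$. Let $|\mu|<5$.

**Step 1: solving $m(z)=\mu$.** Since $a(z_0)>0$, the functions $f$ and $a$ have no common zero. The equation is therefore equivalent to $f(z)=\mu a(z)$. By (6) and (8),

$$
|\mu a(z)|<\frac5{270}=\frac1{54}\le|f(z)|\qquad\text{for }z\in\Pi\setminus D .
$$

So there is no solution in $\Pi\setminus D$. By Rouché's theorem, $f-\mu a$ has exactly one zero $\zeta(\mu)$ in $D$, and this zero is simple. It is holomorphic in $\mu$ by the implicit function theorem. For real $\mu$, its complex conjugate is also a zero in $D$, so $\zeta(\mu)$ is real. This proves assertion 1.

**Step 2: the denominator.** Write $\zeta=\zeta(\mu)$. By (8) and the equation,

$$
|\operatorname{Im}\zeta|\le|\zeta-z_0|\le27d\,|f(\zeta)|\le135\,d\,|a(\zeta)| .
$$

By (6), $|a'|\le2/d^2$ on $D$. Hence

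$$
|a(\operatorname{Re}\zeta)-a(\zeta)|\le\frac{270}d\,|a(\zeta)|\le|a(\zeta)|,
$$

and so

$$
g_1(\operatorname{Re}\zeta)=\tfrac12\,a(\operatorname{Re}\zeta)\le|a(\zeta)|. \tag{10}
$$

**Step 3: the symbol.** We have

$$
P=\mu+\cos x+\cos p+\sum_{|k|>1}t_k(\mu)\,e_k,\qquad t_k(\mu)=\frac{g_{|k|}(\zeta)}{a(\zeta)} .
$$

Put $R=\sqrt d/10\ge4$. If $|k|>1$, then $|k|\ge\sqrt2$, and so $(|k|-1)/\sqrt2\ge|k|/5$. By (7) and (10),

$$
|t_k|\le|k|\,e^{-(|k|-1)\sqrt{d/2}}\le|k|\,e^{-2R|k|}.
$$

There are $8j$ lattice points with $\max(|k_1|,|k_2|)=j$, and $re^{-Rr}$ decreases for $r\ge1$. Using $j^2\le4^{j-1}$ and $R\ge4$, we get

$$
\sum_{|k|>1}|t_k|\,e^{R|k|}\le\sum_{j\ge1}8j^2e^{-Rj}\le\frac8{e^R-4}\le\frac1R . \tag{11}
$$

For $|\operatorname{Im}x|+|\operatorname{Im}p|<R$ we have $|e_k|\le e^{R|k|}$. The series for $P$ therefore converges uniformly for such $x,p$ and $|\mu|<5$. This proves (b) with $\varepsilon=1/R$. The coefficients $t_k$ depend on $k$ only through $|k|$ and are real for real $\mu$, which gives (a) and (c). This proves assertion 2.

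**Step 4: the spectrum.** By (3) and (9), for $\mu\in[-4,4]$,

$$
\zeta(\mu)\in\operatorname{spec}H_{h,\alpha}\iff\mu\in\Sigma .
$$

It remains to show that every spectral point below $h$ belongs to $\zeta([-4,4])$.

By (11), $\|\operatorname{Op}_hP(\cdot\,;\mu)-\mu\|\le2+1/R<3$. Put $z_\pm=\zeta(\pm4)$. Then (9) gives

$$
Q(z_+)+\alpha^{-1}\ge a(z_+)>0,\qquad Q(z_-)+\alpha^{-1}\le-a(z_-)<0 .
$$

Since $Q$ is nondecreasing, $Q(z)+\alpha^{-1}$ is invertible for $z\le z_-$ and for $z_+\le z<h$. By (3), the spectrum below $h$ lies in $(z_-,z_+)$. By the intermediate value theorem, this interval is contained in $\zeta([-4,4])$. This proves assertion 3. $\blacksquare$

## 4. Proof of Corollary 2

Binet's formula [DLMF, 5.9.15] gives $\psi(\nu)<\log\nu-\frac1{2\nu}$ for $\nu>0$. Since $2\gamma<\log4$, formula (2) yields

$$
4\pi f(h-E)>\frac{4\pi}\alpha+\frac hE-\log E\qquad(E>0). \tag{12}
$$

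Taking $E=d$, we obtain

$$
\log d>\frac{4\pi}\alpha+\frac hd . \tag{13}
$$

Now let $h>0$ be arbitrary and let $0<\alpha<\alpha_0$, that is, $\alpha^{-1}>1+2/E_0$. Then $d>e^{4\pi/\alpha}>1600$. So Theorem 1 applies, and $\varepsilon(P)\le10e^{-2\pi/\alpha}$ uniformly in $h$.

The inclusion $\subset$ in (5) follows from assertion 3 and $m(\zeta(\mu))=\mu$.

Conversely, let $z<-E_0$ and $m(z)\in\Sigma$. By (6), $f(z)\le4a(z)\le2/E_0$. Then (12) gives

$$
\log(h-z)>4\pi\big(\alpha^{-1}-2/E_0\big)>4\pi>\log135,
$$

so $z\in\Pi$. By the uniqueness in assertion 1, $z=\zeta(m(z))$. By assertion 3, $z\in\operatorname{spec}H_{h,\alpha}$. $\blacksquare$

**Remark.** In [HP], $\zeta$ is defined as the unique solution in a half-plane $\operatorname{Re}z<-E_1$, where $E_1$ is a large constant. For $E_1\ge135$, this half-plane lies in $\Pi$. For bounded $h$ and small $\alpha$ it contains our solution, because $\operatorname{Re}\zeta<h-d/2$. Thus our $\zeta$ and $P$ are exactly those of [HP].

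## 5. Cantor spectrum

Theorem A was proved in order to apply the following deep result of Helffer and Sjöstrand [HS1], in the form used in [HP, Theorem 3.2]. We use it only in this section.

**Theorem B.** *There are $\varepsilon_0,C_0>0$ with the following property. Let $L$ be of strong type I with $\varepsilon(L)\le\varepsilon_0$. Let $h'/2\pi\in(0,1)$ be irrational, with all partial quotients of its continued fraction at least $C_0$. Then $\{\mu\in[-4,4]:0\in\operatorname{spec}\operatorname{Op}_{h'}L(\cdot\,;\mu)\}$ is a Cantor set of measure zero.*

Since Theorem 1 has no restriction on $h$, we can extend [HP, Corollary 6.5] to strong fields and arbitrary coupling.

**Corollary 6.** *Suppose that the fractional part of $h/2\pi$ is irrational, with all partial quotients at least $C_0$. Suppose also that $d\ge\max(1600,\,100/\varepsilon_0^2)$. Then $\operatorname{spec}H_{h,\alpha}\cap(-\infty,h)$ is a Cantor set of measure zero.*

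*The condition on $d$ holds for all $h>0$ when $\alpha>0$ is small enough. For each fixed $\alpha\ne0$, it holds for all sufficiently large $h$.*

*Proof.* Write $h=2\pi N+h'$ with $N\in\mathbb Z$ and $0<h'<2\pi$. Then

$$
e^{ihk_1(n_2+k_2/2)}=(-1)^{Nk_1k_2}\,e^{ih'k_1(n_2+k_2/2)} .
$$

Let $\widetilde P$ be obtained from $P$ by multiplying its $k$-th Fourier coefficient by $(-1)^{Nk_1k_2}$. By Lemma 5, $\operatorname{Op}_hP$ and $\operatorname{Op}_{h'}\widetilde P$ have the same spectrum for every $\mu\in[-4,4]$.

These signs equal $1$ for $|k|\le1$ and are invariant under the symmetries of the square. Hence, by (11), $\widetilde P$ is of strong type I with $\varepsilon(\widetilde P)\le10/\sqrt d\le\varepsilon_0$. By Theorem B, $\Sigma$ is a Cantor set of measure zero. So is $\zeta(\Sigma)$, since $\zeta$ is injective and analytic on $[-4,4]$. Assertion 3 of Theorem 1 now gives the first claim.

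The two statements about $d$ follow from (13). $\blacksquare$
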